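\documentclass[11pt]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\title{Linear Probing with Constant Independence:\\ A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Pagh, Pagh and Ru\v zi\'c proved that linear probing with a 5-wise independent hash function has constant expected cost per operation. The standard simplified proof, due to P\v atra\c scu and Thorup, locates a nearly full dyadic interval near every long run. We replace this step by one application of the pigeonhole principle: the number of keys that overflow a slot is at most the number of overloaded intervals ending there. Linearity of expectation and Chebyshev's inequality do the rest. The proof gives the original theorem with its explicit constants, for every table size and every load factor below~1, including its allowance for nonuniform hash values. It uses 4-wise independence for the total insertion cost, and 5-wise independence for the cost of a single operation.
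\end{abstract}


\section{Introduction}

A linear probing table has $r$ slots arranged in a cycle, and stores a new key $x$ in the first empty slot among $h(x),h(x)+1,\dots$ Knuth~\cite{Knuth} determined the expected cost when $h$ is fully random, and Carter and Wegman~\cite{CW} asked what can be proved for explicit hash functions. Pagh, Pagh and Ru\v zi\'c~\cite{PPR} showed that 5-wise independence suffices. Their main theorem (Theorem~2 of~\cite{PPR}) concerns $n=\alpha r$ insertions into an empty table, with a 5-wise independent function that takes each value with probability within $\epsilon/r$ of $1/r$, where $\epsilon<\min\{1-\frac2n,\frac{1-\alpha}{\alpha}\}$. It states that the expected total number of probes is less than $n(1+T(\alpha,\epsilon))$, where
\[
T(\alpha,\epsilon)=\min\left\{\frac{5.2\,\alpha(1+\epsilon)^2}{(1-(1+\epsilon)\alpha)^2}+\frac{4}{9\alpha}-1,\ \
\frac{3\alpha^2(1+\epsilon)^2}{(1-(1+\epsilon)\alpha)^4}\Big(2+\frac{4}{9\alpha}\Big)\right\}.
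\]
This paper gives a simpler proof of that theorem.

\subsection{Previous proofs using limited randomness}

Before~\cite{PPR}, it was known from work of Schmidt and Siegel~\cite{SS} that $O(\log n)$-wise independence is enough. The proof in~\cite{PPR} first rearranges the table by an auxiliary insertion policy, which leaves the total cost unchanged. After this, a key $x$ with displacement $d$ certifies $d$ fully loaded intervals starting at $h(x)$. The proof then conditions on $h(x)$, applies a fourth moment bound, and sums over interval lengths that are powers of two. The journal version~\cite{PPR09} bounds the cost of each single operation by $O((1-\alpha)^{-13/6})$.

The simplest proof we know of is by P\v atra\c scu and Thorup~\cite{PT16}, and is the one taught in Thorup's notes~\cite{Thorup}. It places a binary tree over the table and classifies runs of occupied slots by the scale of their length. One of the first four nodes of the appropriate height that meet a run must be nearly full, and a union bound over twelve nodes at each height bounds the cost of an operation. This proof is given for $\alpha\le 2/3$ and $r$ a power of two, and does not yield the bound $T$. The same paper shows that 4-wise independence suffices for linear total insertion cost, but not for constant cost of a single operation. A more elaborate dyadic argument~\cite{PT12} covers all load factors and gives the optimal $O((1-\alpha)^{-2})$ per operation. For fully random hashing, a new short proof of Knuth's bound appears in~\cite{ABKS}.

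\subsection{Our results}

Call an interval \emph{overloaded} if more keys hash into it than it has slots. Suppose that $q$ keys step past slot $s$ while being inserted. Then some interval ending at $s$ receives $q$ keys too many. Extending it to the left loses no keys, so it stays overloaded for $q-1$ more steps. Summing over $s$,
\[
\text{total number of probes}\ \le\ n+\text{number of overloaded intervals}.
\]
For a fixed load factor below 1, an interval of length $l$ is overloaded with probability $O(1/l^2)$ under 4-wise independence. The expected total cost is therefore $n+r\sum_l O(1/l^2)=O(n)$.

Section~\ref{sec:total} carries out this argument with constants, and obtains the bound $n(1+T(\alpha,\epsilon))$ under weaker hypotheses than those of~\cite{PPR}. Section~\ref{sec:single} applies the same lemma on both sides of $h(x)$, and shows that each single operation has expected cost $O((1-\alpha)^{-5/2})$ with uniform 5-wise independent hashing. That section is an addition to the main theorem, and its exponent is weaker than those of~\cite{PPR09,PT12}. We do not revisit the lower bound or the blocked probing scheme of~\cite{PPR}.

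\subsection{Significance}

The obstacle in all of these proofs is that the start of a run is random. Earlier proofs get around it by rearranging the keys or by covering the run with intervals from a grid. Counting all overloaded intervals makes both devices unnecessary. There is no auxiliary policy, no tree, and no grouping of lengths into scales, and the main theorem needs no conditioning.

Several ingredients are borrowed. Applying moments of order four to interval loads, and conditioning on $h(x)$ as in Section~\ref{sec:single}, come from~\cite{PPR}, whose bound on the displacement of a key is the closest relative of our count. As we recall it, the idea of examining intervals on both sides of $h(x)$ is already in~\cite{PPR09}. Writing the total displacement as a sum of overflows is classical; see, e.g.,~\cite[Lemma~9.2]{JV}. The pigeonhole step is a form of the familiar fact that a walk with bounded downward steps stays high for a while after its maximum. The quadratic in Section~\ref{sec:proof} is essentially the second Poisson--Charlier polynomial.


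\section{Preliminaries}

\subsection{Notation and definitions}

Let $S$ be a fixed set of $n\ge1$ keys from a universe $U$, and let $h$ be drawn uniformly from a family $\mathcal H$ of functions from $U$ to $\{0,\dots,r-1\}$. Slots are numbered modulo~$r$. The family is \emph{$k$-wise independent} if the hash values of any $k$ or fewer distinct keys are independent. It is \emph{$\frac{\epsilon}{r}$-approximately uniform} if $|\Pr\{h(x)=y\}-\frac1r|\le\frac{\epsilon}{r}$ for all $x$ and $y$. We write
\[
\alpha=n/r,\qquad a=(1+\epsilon)\alpha,\qquad \delta=1-a,\qquad \rho=a/\delta .
\]
The hypothesis $\epsilon<\frac{1-\alpha}{\alpha}$ says that $a<1$. In particular, some slot is always empty. The expected number of keys that hash into a fixed set of at most $l$ slots is at most $al$.

\subsection{Probability bounds for overloaded intervals}

We use the following variant of the fourth moment bound, proved by Chebyshev's inequality in Section~\ref{sec:proof}.

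\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $4$-wise independent indicator variables with $E(X)\le\mu$. If $d\ge1$ and $d(d-1)>\mu$, then
\[
\Pr\{X\ge\mu+d\}\le\frac{2\mu^2}{(d(d-1)-\mu)^2}\enspace.
\]
\end{lemma}

In the next lemma, $X_l$ will be the number of keys that hash into the first $l$ slots seen when walking left or right from a fixed slot. (For $l\ge r$ these slots are the whole table.) With $\beta=t=1$, the lemma counts overloaded intervals.

\begin{lemma}\label{lem:count}
Let $0=X_0\le X_1\le\dots\le n$, where each $X_l$ is a sum of $4$-wise independent indicator variables and $E(X_l)\le al$. Let $\gamma>0$ and $t\ge1$ be such that $\beta=a+\gamma\le1$ and $G=\gamma^2+4\gamma t-2>0$. Let $N$ be the number of indices $l$ with $X_l\ge\beta l+t$. Then
\[
X_k<\beta(k+N)+t\quad\text{for all }k\ge0,\qquad\text{and}\qquad E(N)\le\frac{4a^2}{\gamma^2G}\enspace.
\]
\end{lemma}
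\begin{proof}
One of the $N+1$ indices $l=k,\dots,k+N$ is not counted by $N$, and for this index we have $X_k\le X_l<\beta l+t\le\beta(k+N)+t$.

For $l\ge1$ apply Lemma~\ref{lem:tail} with $\mu=al$ and $d=\gamma l+t$. Here
\[
d(d-1)-\mu=\gamma^2l^2+(2\gamma t-\beta)l+t(t-1)\ \ge\ l\,(\gamma^2l+2\gamma t-1)\ >\ 0 .
\]
By linearity of expectation, and then convexity of the summand,
\[
E(N)\le\sum_{l\ge1}\frac{2a^2}{(\gamma^2l+2\gamma t-1)^2}
\le\int_{1/2}^{\infty}\frac{2a^2\,du}{(\gamma^2u+2\gamma t-1)^2}=\frac{4a^2}{\gamma^2G}\enspace.
\]
\qed
\end{proof}


\section{Insertions with 4-wise independence}\label{sec:total}

The following statement contains the main theorem of~\cite{PPR}. A search for a stored key repeats the probes of its insertion, so it also bounds the expected average cost of a successful search.

\begin{theorem}\label{thm:total}
Let $\mathcal H$ be $4$-wise independent and $\frac{\epsilon}{r}$-approximately uniform, with $\epsilon<\min\{1,\frac{1-\alpha}{\alpha}\}$. Inserting the $n$ keys of $S$ into an empty table by linear probing takes fewer than $n(1+T(\alpha,\epsilon))$ probes in expectation.
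\end{theorem}
\begin{proof}
Let $Q_s$ be the number of keys whose insertion probes slot $s$ and finds it occupied. The total number of probes is $n+\sum_sQ_s$.

Fix $s$, and let $X_l$ be the number of keys that hash into $\{s-l+1,\dots,s\}$. Let $k\ge0$ be least such that slot $s-k$ is empty in the final table. No insertion has probed that slot. Hence the $k$ keys stored in $s-k+1,\dots,s$ and the $Q_s$ keys that moved past $s$ are all distinct, and all hash into these $k$ slots. Lemma~\ref{lem:count}, with $\gamma=\delta$, $\beta=1$ and an integer $t$, gives $k+Q_s\le X_k<k+N+t$. Thus $Q_s\le t-1+N$, and
\begin{equation}\label{eq:main}
E(Q_s)\le t-1+\frac{4\rho^2}{G}\qquad\text{for every integer $t\ge1$ with } G=\delta^2+4\delta t-2>0 .
\end{equation}
This is already a constant bound. What remains is to choose $t$ and compare it with
\[
\frac nr\,T(\alpha,\epsilon)=\min\Big\{5.2\rho^2+\tfrac49-\alpha,\ \ \big(\tfrac43+6\alpha\big)\rho^2/\delta^2\Big\}.
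\]
We have $\alpha\le a=\frac{\rho}{1+\rho}\le\frac{1+\rho}{4}\le\frac38+\frac{\rho^2}{8}$, so the first entry exceeds $5\rho^2$. Also $6\alpha>3a$, because $\epsilon<1$. It therefore suffices to show that
\[
E(Q_s)/\rho^2\ \le\ \min\big\{5,\ (\tfrac43+3a)/\delta^2\big\}.
\]

If $a\le\frac38$, take $t=1$. Then $G=3-6a+a^2>\frac45$, so $4/G<5$. Since $3\delta^2=G+2a^2$, we also have $4\delta^2/G=\frac43+\frac{8a^2}{3G}<\frac43+\frac{10}{3}a^2<\frac43+3a$.

If $a>\frac38$, the minimum is $5$, as $2/\delta^2>5$. Take $t=\lceil1/\delta\rceil=1+\lceil\rho\rceil$, so that $G\ge2$. Since $\rho>\frac35$ we have $\lceil\rho\rceil\le3\rho^2$, and (\ref{eq:main}) gives $E(Q_s)\le3\rho^2+2\rho^2$.
\qed
\end{proof}

At high load, (\ref{eq:main}) gives more than was asked. With $t=\lceil\delta^{-3/2}\rceil$ we have $G\ge2\delta t$, and the expected number of probes is at most $n+3r\delta^{-3/2}$, whereas $T$ grows as $\delta^{-2}$.


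\section{Single operations with 5-wise independence}\label{sec:single}

A \emph{run} is a maximal interval of occupied slots. Linear probing, with the usual deletion procedure that moves keys back into vacated slots, never leaves an empty slot between the hash value of a key and its position. So every key stored in a run hashes into that run. Searching for, inserting or deleting $x$ takes time $O(1+L)$, where $L$ is the length of the run containing $h(x)$, and $L=0$ if that slot is empty.

\begin{theorem}\label{thm:single}
Let $\mathcal H$ be $5$-wise independent and $\frac{\epsilon}{r}$-approximately uniform, with $\epsilon<\frac{1-\alpha}{\alpha}$. If the table stores $S$, then $E(L)<40\,\delta^{-5/2}$ for every fixed $x\in U$.
\end{theorem}
\begin{proof}
Condition on $h(x)=s$. The hash values of the other keys are still 4-wise independent, and their distributions are unchanged. Let $X_l$ and $X'_l$ count the keys of $S\setminus\{x\}$ that hash into $\{s-l+1,\dots,s\}$ and $\{s+1,\dots,s+l\}$, respectively. Apply Lemma~\ref{lem:count} to both sequences, with $\gamma=\delta/2$, $\beta=1-\gamma$ and $t=\gamma^{-3/2}$. As $G\ge2\gamma t$, the two counts $N$ and $N'$ each have expectation at most $2/(\gamma^3t)=2t$.

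If the run has $k$ slots up to and including $s$, then
\[
L\le1+X_k+X'_{L-k}<1+\beta(L+N+N')+2t .
\]
Hence $\gamma L<1+2t+N+N'$, and $E(L)\le7t/\gamma=7(2/\delta)^{5/2}<40\,\delta^{-5/2}$.
\qed
\end{proof}


\section{The proof of Lemma~\ref{lem:tail}}\label{sec:proof}

Write $X=\sum_iB_i$, where $B_i$ is an indicator with mean $p_i$ and variance $v_i=p_i(1-p_i)$. Put $Y_i=B_i-p_i$ and $Y=\sum_iY_i$. Checking both values of $B_i$ shows that $Y_i^2-Y_i=v_i-2p_iY_i$. Therefore
\[
Z:=Y(Y-1)-\sum_iv_i=2\sum_{i<j}Y_iY_j-2\sum_ip_iY_i\enspace.
\]
A product of two different terms on the right involves at most four indices, one of which occurs only once, so it has mean zero. Using $v_i\le\min\{p_i,\frac14\}$,
\[
E(Z^2)=4\sum_{i<j}v_iv_j+4\sum_ip_i^2v_i\le4\sum_{i<j}p_ip_j+\sum_ip_i^2\le2\mu^2 .
\]
If $X\ge\mu+d$, then $Y\ge d\ge1$, and so $Z\ge d(d-1)-\mu>0$. Chebyshev's inequality for $Z$ gives the lemma.
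\qed

\end{document}
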